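# One-sided noise stability on the hypercube down to order 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dictators uniquely maximize the asymmetric (one-sided) $q$-stability among balanced Boolean functions, for every $q\in[3/4,2]$ and every correlation $0<\rho<1$. The smallest order previously available was $7/8$. We also prove Yu's asymmetric $\frac12$-stability conjecture for $\rho\le1/3$.

## 1. Introduction

Let $f:\{\pm1\}^n\to\{0,1\}$ be *balanced*, meaning $\mathbb Ef=1/2$. Let $0<\rho<1$, $\delta=(1-\rho)/2$ and $\bar\delta=1-\delta$. The noise operator $T_\rho$ flips each coordinate independently with probability $\delta$. Put $\Phi_q(t)=(t^q-t)/(q-1)$ and $\Phi_1(t)=t\ln t$. The *asymmetric $q$-stability inequality* is
$$\mathbb E\,\Phi_q(T_\rho f)\le\tfrac12\big(\Phi_q(\delta)+\Phi_q(\bar\delta)\big).\tag{A$_q$}$$
Dictators $1\{x_i=\pm1\}$ give equality. The weaker *symmetric* inequality is the sum of (A$_q$) for $f$ and for $1-f$. At $q=1$ it is the balanced Courtade–Kumar inequality [11]. The range $1<q<2$ is the problem of Li and Médard [12].

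### Previous results

Yu [1] proved the symmetric inequality for $q=1$ and $\rho\le0.914$, and for $q\in[1.36,2)$ and all $\rho$. He conjectured that both the symmetric and the asymmetric inequality hold down to $q=1/2$.

* The Courtade–Kumar conjecture has since been proved in full [6–10].
* The **symmetric** inequality is known for $q\in[1/2,9]$, by Javanmard, Mirrokni and Woodruff [5]. Chen, Watanabe and Yu [4] obtained order $1/2$ concurrently.
* For the **asymmetric** inequality, the best range known to me is $[7/8,3]$. Both endpoints are due to Yu: order $7/8$ in [3], and orders in $[2,3]$ in [2].

### New results

**Theorem 1.** For every $n$, every $\rho\in(0,1)$ and every $q\in[3/4,2]$, every balanced $f$ satisfies (A$_q$). Equality holds only for dictators. In particular,
$$\mathbb E(T_\rho f)^{3/4}\ge\tfrac12\big(\delta^{3/4}+\bar\delta^{3/4}\big).$$

**Theorem 2.** If $0<\rho\le1/3$, the same holds for every $q\in[1/2,2]$.

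Theorem 1 contains both main theorems of [1], and it removes their symmetrization. I do not settle the asymmetric conjecture for $1/2\le q<3/4$ and $\rho>1/3$.

### Two cited inputs

Let $g=2f-1$ and write
$$W_k=\sum_{|S|=k}\hat g(S)^2,\qquad W=1-W_1,\qquad\theta=\max_i|\hat g(\{i\})|.$$

**Theorem A** (Yu [2]; restated in [1, §5.1]). For balanced $f$,
$$W\ge\theta(1-\theta),\qquad W_1\le\frac1{2\pi}\Big(1+\sqrt{1+2(\pi-\sqrt{2\pi})\theta}\Big)^2 .$$

For $\theta\le1/4$, the second bound gives $W\ge1/4$. For $\theta\ge1/4$, convexity gives $1+\theta+\dots+\theta^5\le6\theta$. Since $(1-\theta^j)/j$ decreases in $j$, in all cases
$$1-\theta\le4W,\qquad 1-\theta^j\le jW\quad(j\ge6).\tag{1}$$

**Theorem B** (Chen–Watanabe–Yu [4, Proposition 1, Lemma 2 and Table 1, families I and II]). Suppose $0.18888\le\sqrt{1-\rho^2}\le0.84$. Put $x=x(t)=\sqrt t+\sqrt{1-t}-1$ and
$$\mathcal G(t)=x\Big[1+\frac{2t-1}{1+x\Lambda(x)}\Big].$$
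Here $\Lambda=\Lambda_{\rm I}$ if $\sqrt{1-\rho^2}\ge0.28$, and $\Lambda=\Lambda_{\rm II}$ otherwise, where
$$\Lambda_{\rm I}=\frac{26-7x+4x^2+31x^3+18x^4+3x^5}{20},\qquad
\Lambda_{\rm II}=\frac{660-146x-44x^2+529x^3+324x^4+54x^5}{500}.$$
Then every increasing balanced $f$ satisfies
$$\mathbb E\,\mathcal G(T_\rho f)\ge x(\delta)=\tfrac12\big(\mathcal G(\delta)+\mathcal G(\bar\delta)\big).$$

Theorem B is computer-assisted, and I use it as a black box. The numerical steps below need only a calculator.

We treat low noise in Section 3, intermediate noise in Section 4, and high noise in Section 5.

## 2. Reductions

**Sorting** (as in [11]). Replace the two sections $f_\pm$ in one coordinate by their maximum and minimum. After noise on the other coordinates, their sum is unchanged. Their absolute difference changes from $|T_\rho(f_+-f_-)|$ to $T_\rho|f_+-f_-|$.

For strictly convex $\Phi$, this strictly increases $\mathbb E\Phi(T_\rho f)$ unless $f_+-f_-$ has constant sign. In that case the operation is the identity or a reflection. Sorting each coordinate once produces an increasing function.

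It therefore suffices to prove strict inequality when **$f$ is increasing, balanced and not a dictator**. We assume this from now on. Then $W>0$.

**Taylor remainders.** Put $u=T_\rho f\in(0,1)$ and $u_*=\delta+\rho f$. The variable $u_*$ has the law of a noisy dictator. For $k\ge2$ let $e_k=1-\rho^{k-1}\in[1-\rho,1)$, and put $S_j=\sum_{k\ge2}e_k^jW_k$. By Parseval,
$$\sigma:=\mathbb E[(1-f)(u-u_*)]=-\mathbb E[f(u-u_*)]=\frac{\rho S_1}4,\qquad
\mathbb E(u-u_*)^2=\frac{\rho^2S_2}4.\tag{2}$$
Define a positive measure $\nu$ on $(0,1)$ by
$$\int h\,d\nu=\mathbb E\int_{u_*}^u(u-t)h(t)\,dt.$$
For $\Phi\in C^2(0,1)$, Taylor's formula gives
$$\mathbb E\Phi(u)-\mathbb E\Phi(u_*)=\int\Phi''d\nu-\sigma\int_\delta^{\bar\delta}\Phi''(t)\,dt.\tag{3}$$
Set
$$I_p=\int t^{-p}d\nu,\qquad J_p=\sigma\int_\delta^{\bar\delta}t^{-p}dt .$$
Strict inequality in (A$_q$) is equivalent to $I_{2-q}<J_{2-q}$. By (2),
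$$I_0=\rho^2S_2/8<\rho^2S_1/8=J_0/2.\tag{4}$$
This is a form of the energy constraint in [2].

**Lemma 3** (cf. Barnes–Özgür [13]). If $p_0>0$ and $I_{p_0}<J_{p_0}$, then $I_p<J_p$ for all $p\in[0,p_0]$.

*Proof.* We have $I_p-J_p=\int t^{-p}D(t)\,dt$, where $D(t)=\mathbb E(u-t)_+-\mathbb E(u_*-t)_+$. The function $D$ is nonnegative outside $(\delta,\bar\delta)$ and convex inside it. So $\{D<0\}$ is an interval $(t_1,t_2)$, which is nonempty by (4).

Choose $A,B$ so that $t^{-p}=A+Bt^{-p_0}$ at $t_1$ and $t_2$. Since $z\mapsto z^{p/p_0}$ is concave and nondecreasing, $A,B\ge0$ and $(t^{-p}-A-Bt^{-p_0})D(t)\le0$ everywhere. Hence
$$I_p-J_p\le A(I_0-J_0)+B(I_{p_0}-J_{p_0})<0.\qquad\square$$

It remains to treat $q=3/4$ for Theorem 1 and $q=1/2$ for Theorem 2.

## 3. Low noise: $\delta<1/111$

Put $G(v)=v^{3/4}-v$ and $N(\delta)=\mathbb EG(u)-\mathbb EG(u_*)$. We must show that $N(\delta)>0$.

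### 3.1 An isoperimetric inequality

Define $\varphi(0)=0$, $\varphi(1)=1$, and
$$\varphi(h+1)=\varphi(h)+\frac1{2\varphi(h)}\qquad(h\ge1).$$
Extend $\varphi$ linearly between integers. It is increasing and concave.

For integers $h\ge1$, squaring the recursion gives
$$h\le\varphi(h)^2\le h+\tfrac14\sum_{1\le j<h}\tfrac1j\le h+\tfrac14\sqrt h.$$
The last inequality is checked directly for $h\le5$ and then follows by induction. Hence $\varphi(h)\le\sqrt h+1/8$ for all real $h\ge0$.

For $B\subset\{\pm1\}^m$ and $z\in B$, let $h_B(z)$ be the number of neighbours of $z$ outside $B$. Put $h_B=0$ off $B$. The next lemma is a variant of the Kahn–Park inequality [14], which has $h^{\log_2(3/2)}$ in place of $\varphi(h)$.

**Lemma 4.** If $B$ has measure $\mu$, then $\mathbb E\varphi(h_B)\ge2\mu(1-\mu)$.

*Proof.* We use induction on $m$. The case $m=1$ is immediate.

Let $m\ge2$. The absolute values of two degree-one coefficients of a $\pm1$-valued function sum to at most $\mathbb E|z_1+z_2|=1$. So, as in [9], some coordinate has sections $B_0,B_1$ whose measures satisfy $d=\mu_0-\mu_1\in[0,1/2]$. For every integer $h\ge0$,
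$$\varphi(h+1)-\varphi(h)\ge2d-2d^2\varphi(h).$$
This is AM–GM for $h\ge1$, and it reads $1\ge2d$ for $h=0$.

Let $Z_i=\mathbb E\varphi(h_{B_i})$ and $P_i=2\mu_i(1-\mu_i)\le1/2$. By induction, $Z_i\ge P_i$. The set $B_0\setminus B_1$ has measure at least $d$, and each of its points gains one boundary edge. Therefore
$$2\,\mathbb E\varphi(h_B)\ge(1-2d^2)Z_0+Z_1+2d^2\ge P_0+P_1+d^2=4\mu(1-\mu).\qquad\square$$

### 3.2 Noise $\delta=1/m$

We transfer Lemma 4 to positive noise by a random partition of the coordinates. Peres [15] used this device for threshold functions.

**Lemma 5.** If $\delta=1/m$, then $\mathbb E[(1-f)\varphi(u/\delta)]\ge(1-\delta W)/2$.

*Proof.* Choose $\pi:[n]\to[m]$ and $x\in\{\pm1\}^n$ uniformly and independently. For $z\in\{\pm1\}^m$ put $(x\circ z)_i=x_iz_{\pi(i)}$. Let $B=\{z:f(x\circ z)=0\}$, and let $\mu$ be its measure.

Let $H(x,\pi)$ count the indices $j$ for which flipping the block $\pi^{-1}(j)$ of $x$ gives a point where $f=1$. Each block contains each coordinate independently with probability $\delta$, so $\mathbb E_\pi H=u(x)/\delta$. Also, $(x\circ z,\pi)$ has the same law as $(x,\pi)$. Jensen's inequality and Lemma 4 give
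$$\mathbb E[(1-f)\varphi(u/\delta)]\ge\mathbb E[(1-f)\varphi(H)]=\mathbb E_{x,\pi,z}\,\varphi(h_B(z))\ge\tfrac12-\tfrac12\mathbb E(1-2\mu)^2 .$$
By Parseval,
$$\mathbb E(1-2\mu)^2=\sum_S\hat g(S)^2\Pr[\text{every block meets $S$ in an even number of points}].$$
Here $\hat g(\emptyset)=0$, and the probability vanishes when $|S|=1$. For $|S|\ge2$ it is at most $1/m$, because the other elements of $S$ determine the block required for the last one. $\square$

**Lemma 6.** Let $\delta\le1/112$, $\lambda=G(\delta)$ and $K=\bar\delta^{-5/4}/4$. For all $v\in[0,1]$,
$$G(v)+K(v-\delta)^2-0.3\,\delta(v-\delta)\ge\lambda\,\varphi(v/\delta).$$

*Proof.* Put $w=\delta^{1/4}$. Each quantity below is monotone in $\delta$, so it suffices to evaluate it at $1/112$:
$$\lambda\le0.0202,\qquad\frac\lambda{\sqrt\delta}=w-w^2\le0.213,\qquad\frac{\delta^2}\lambda\le0.004,\qquad\frac{G(2\delta)}\lambda\ge1.5405.$$

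*Case $v\le2\delta$.* Drop the quadratic term. What remains on the left is concave, so it suffices to check $v=0,\delta,2\delta$. These cases follow from the bounds above and $\varphi(2)=3/2$.

In the other cases, write $v=y^2$ and bound the right side by $(w-w^2)y+\lambda/8$.

*Case $\sqrt{2\delta}\le y\le0.45$.* Since $K\ge1/4$, the last two terms on the left sum to at least $-0.09\delta^2$. So it suffices to show
$$y^{3/2}-y^2-(w-w^2)y\ge\lambda/8+0.09\,\delta^2.$$
The derivative of the left side is concave in $\sqrt y$ and positive at $y=\sqrt\delta$. The minimum is therefore at an endpoint. The two endpoint values are at least $(1.5405-\sqrt2)\lambda$ and $0.0035$, and both suffice.

*Case $0.45\le y\le1$.* Since $K\ge(1+1.25\delta)/4$,
$$K(v-\delta)^2-0.3\delta(v-\delta)\ge\tfrac14y^4-\delta y(0.81y-0.31y^3)\ge\tfrac14y^4-0.0046\,y.$$
After dividing by $y$, it suffices to show
$$\psi(y):=\sqrt y-y+\tfrac14y^3-0.0026/y\ge0.2176.$$
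On $[0.45,0.5]$ we have $\psi\ge0.207+0.022-0.006$. On $[0.5,1]$ the function $\psi$ is convex, with $\psi(0.745)>0.218$ and $|\psi'(0.745)|<0.0003$. So $\psi>0.2179$ there. $\square$

**Lemma 7.** If $\delta=1/m$ and $m\ge112$, then $N(\delta)\ge0.06\,\delta W$.

*Proof.* On $\{f=0\}$, apply Lemmas 6 and 5. On $\{f=1\}$, use
$$G(u)\ge G(\bar\delta)+G'(\bar\delta)(u-\bar\delta)-K(u-\bar\delta)^2 .$$
This holds because $|G''|$ is decreasing, so the absolute Taylor remainder divided by $(u-\bar\delta)^2$ is largest at $u=0$, where it equals $K$. By (2),
$$N(\delta)\ge\big(0.3\delta-G'(\bar\delta)\big)\sigma-K\rho^2S_2/4-\lambda\delta W/2 .$$
With $Y=\bar\delta^{-1/4}$, we have $-G'(\bar\delta)-K\rho=(Y^5-5Y+4)/4\ge0$. Hence
$$N(\delta)\ge\sum_{k\ge2}W_k\Big[\frac\rho4\big(0.3\,\delta e_k+K\rho\,e_k(1-e_k)\big)-\frac{\lambda\delta}2\Big].$$
The first term in the bracket is concave in $e_k\in[2\delta,1]$. Its endpoint values are at least $0.118\delta$ and $0.073\delta$. Finally, $\lambda/2\le0.0101$. $\square$

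### 3.3 Noise between consecutive reciprocals

**Lemma 8.** Let $u_0,\zeta\ge0$ with $u_0+\zeta\le1$. Put $\Gamma(t)=G(t)+G(1-t)$ and
$$X(t)=G(u_0+t\zeta)+G(u_0+(1-t)\zeta)-\zeta\,\Gamma(t).$$
Then $\sqrt t\,X(t)$ is nondecreasing on $(0,1/111]$.

*Proof.* The case $\zeta=0$ is trivial, so let $\zeta>0$. Put $a=u_0+t\zeta$ and $b=u_0+(1-t)\zeta$. Write $X=X_1+X_2$ with
$$X_1=G(a)-\zeta G(t),\qquad X_2=G(b)-\zeta G(1-t).$$
Both are nonnegative, because $G$ is concave and nonnegative. We show that $X_i\ge-2tX_i'$.

We have $-2tX_1'=\frac32t\zeta(t^{-1/4}-a^{-1/4})$, so we may assume $a>t$. Write $G(v)=(1-v)\gamma(v^{-1/4})$, where $\gamma(Y)=1/(1+Y+Y^2+Y^3)$ is convex and decreasing. Since $1-a\ge\zeta(1-t)$,
$$X_1\ge\zeta(1-t)\,|\gamma'(t^{-1/4})|\,(t^{-1/4}-a^{-1/4}).$$
This suffices, because $(1-t)|\gamma'(t^{-1/4})|=t(3-4t^{1/4}+t)/(1-t)\ge\frac32t$.

Similarly $-2tX_2'=\frac32t\zeta(b^{-1/4}-(1-t)^{-1/4})$, so we may assume $b<1-t$. From $G(v)=v(v^{-1/4}-1)$ and $b\ge\zeta(1-t)$ we get
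$$X_2\ge\zeta(1-t)\big(b^{-1/4}-(1-t)^{-1/4}\big),$$
which suffices. $\square$

Now let $\delta<1/111$ and $\delta'=1/\lceil1/\delta\rceil\le1/112$. Take a coordinate whose Fourier coefficient is $\theta$. Apply noise $\delta'$ to the two sections of $f$, and call the results $u_0$ and $u_0+\zeta$. Then $\zeta\ge0$ and $\mathbb E\zeta=\theta$.

Further noise on the other coordinates can only increase $\mathbb EG$. Hence
$$2N(\delta)+(1-\theta)\Gamma(\delta)\ge\mathbb EX(\delta)\ge\sqrt{\delta'/\delta}\;\mathbb EX(\delta')=\sqrt{\delta'/\delta}\,\big(2N(\delta')+(1-\theta)\Gamma(\delta')\big).$$
The ratio $\Gamma(t)/t^{3/4}$ is decreasing, and $\Gamma(\delta')\le0.0224$. Also
$$(\delta/\delta')^{5/4}-1\le(1-\delta')^{-5/4}-1\le1.27\,\delta'.$$
By Lemma 7 and (1),
$$2\sqrt{\delta/\delta'}\,N(\delta)\ge(0.12-4\cdot0.0224\cdot1.27)\,\delta'W>0 .$$
This proves Theorem 1 for $\delta<1/111$.

## 4. Intermediate noise

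Let $\rho_0=\sqrt{0.2944}$, so that $\sqrt{1-\rho_0^2}=0.84$. In this section $\rho\ge\rho_0$ and $\delta\ge1/111$, so Theorem B applies.

We first deduce the order-$1/2$ inequality $I_{3/2}\le J_{3/2}$ up to a loss below $10\%$. The factor $1/2$ in (4) then absorbs this loss at order $3/4$.

### 4.1 The curvature of $\mathcal G$

Let $x=x(t)\in(0,\bar x]$, where $\bar x=\sqrt2-1$. Put $\tau=1-2t$ and $s=2\sqrt{t(1-t)}=x(2+x)$. Define
$$P=\Lambda-1,\qquad M=(1+x)(1+x\Lambda),\qquad k=P/M.$$
Since $\tau/(1+x)=\sqrt{1-t}-\sqrt t$, we have
$$\mathcal G(1-t)=2\sqrt t-2t-E(t),\qquad E(t):=\tau x^2k(x).\tag{5}$$
Note that $E(1-t)=-E(t)$.

**Lemma 9.** For both choices of $\Lambda$, we have $0\le-tE''(t)\le0.085$ on $(0,1/2]$. Consequently $E''(t)\ge-0.085/t$ on $(0,1)$.

*Proof.* We have
$$\frac{dx}{d\tau}=-\frac{\tau}{2s(1+x)},\qquad\frac{d^2x}{d\tau^2}=-\frac{(1+x)(2-s)}{4s^3},\qquad\tau^2=1-s^2.$$
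These give
$$-tE''(t)=\frac\tau{1+\tau}\cdot\frac{x}{2(2+x)}\cdot H,\qquad H=2Q_0k-Q_1k'-s(1-s)k'',\tag{6}$$
where
$$Q_0=3+17x+\frac{4x^3}{1+x},\qquad Q_1=3(2-3x-4x^2-x^3)-xQ_0 .$$
Both $Q_0$ and $-Q_1$ are increasing and convex.

*Step 1: bounds on $k$.* The polynomials $M$ are
$$\begin{aligned}M_{\rm I}&=1+2.3x+0.95x^2-0.15x^3+1.75x^4+2.45x^5+1.05x^6+0.15x^7,\\
M_{\rm II}&=1+2.32x+1.028x^2-0.38x^3+0.97x^4+1.706x^5+0.756x^6+0.108x^7.\end{aligned}$$
Direct expansion shows that, on $[0,\bar x]$ and in both cases,
$$P>0,\qquad M\ge1+2.3x+0.9x^2,\qquad 3\le 2M'/M\le5,$$
$$0\le M''\le3M',\qquad\max(3P',5P')\le P''\le3M.$$
We have the two identities
$$M^2k''=(P''M-2P'M')+P(2M'^2/M-M''),\qquad Mk''=P''-2k'M'-kM''.$$
They give
$$0\le k''\le3+5(-k')_+.\tag{7}$$
To four decimals, we also have:

| | $k(0.3)$ | $k'(0.3)$ | $k(\bar x)$ | $k'(\bar x)$ |
|---|---|---|---|---|
| I | 0.1465 | −0.0933 | 0.1496 | 0.1372 |
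| II | 0.1444 | −0.2349 | 0.1292 | −0.0372 |

By convexity, $k\ge0.129$ everywhere and $k'<0$ on $[0,0.3]$. On $[0.3,\bar x]$ we have $k\le0.15$ and $-0.24\le k'\le0.14$.

On $[0,0.3]$ we claim that
$$Q_0k\le1.25,\qquad-xk'\le0.1.\tag{8}$$
For the first bound, note that $P\le0.32-0.19x$ and $Q_0\le3+17.3x$ there. Moreover,
$$1.25(1+2.3x+0.9x^2)-(0.32-0.19x)(3+17.3x)=0.29-2.091x+4.412x^2>0 .$$
For the second, the polynomial $-M^2k'=PM'-P'M$ equals, respectively,
$$1.04+0.17x-5.5775x^2-8.525x^3+\cdots,\qquad1.0344+0.83392x-3.634816x^2-6.0376x^3+\cdots.$$
All omitted coefficients are less than $9$. So $-M^2k'\le1.04+0.84x-3.6x^2$, and
$$M^2(1+10xk')\ge1-5.8x-1.31x^2+40x^3>0 .$$
The last inequality follows from the tangent bound $40x^3\ge6.348x-0.974$.

*Step 2: $H\ge0$.* Where $k'\le0$, (7) and $s(1-s)\le1/4$ give
$$H\ge0.258\,Q_0-0.75+|k'|(Q_1-1.25).$$
This is positive on each of three intervals:

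* On $[0,0.2]$, we have $Q_0\ge3$ and $Q_1\ge2.4$.
* On $[0.2,0.3]$, we have $Q_0\ge6.4$, $Q_1\ge-0.32$ and $|k'|\le0.5$.
* On $[0.3,\bar x]$, we have $Q_0\ge8.18$, $Q_1\ge-4.25$ and $|k'|\le0.24$.

Where $k'>0$, we have $x>0.3$ and $Q_1<0$, so $H\ge0.258\,Q_0-0.75>0$.

*Step 3: the upper bound.* On $[0,0.3]$, use (7), (8) and $Q_1\le6-12x-29x^2$ to get
$$xH\le\max(2.5x,\ 0.6+1.3x-2.9x^2)\le0.34(2+x).$$
Since $\tau/(1+\tau)\le1/2$, the expression (6) is at most $0.085$.

On $[0.3,\bar x]$ we have $H\le0.3Q_0-0.14Q_1\le10.25x-0.575$. The second inequality follows by convexity from the endpoint values. With this bound for $H$, all three factors in (6) are concave in $x$, so their product is log-concave. At $x=0.36$ the product is less than $0.0821$, and its logarithmic derivative lies in $(0,0.21)$. It is therefore at most $0.0821e^{0.21\cdot0.055}<0.085$ throughout. $\square$

Apply Theorem B to the increasing function $1-f(-\,\cdot\,)$. This gives $\mathbb E\mathcal G(1-u)\ge\mathbb E\mathcal G(1-u_*)$. By symmetry $\int_\delta^{\bar\delta}E''=0$. So (3), (5), Lemma 9 and Hölder's inequality yield
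$$I_{3/2}\le J_{3/2}+0.17\,I_1\le J_{3/2}+0.17\,I_{3/2}^{2/3}I_0^{1/3}.$$
Put
$$\chi^3=\frac{J_0}{2J_{3/2}}=\frac{\sqrt{\delta\bar\delta}\,(\sqrt\delta+\sqrt{\bar\delta})}4,$$
which increases with $\delta$. Using (4) and $z^{2/3}\le1+\frac23(z-1)$, we obtain
$$I_{3/2}\le(1+\eta)J_{3/2}\qquad\text{for any }\ \eta\ge\frac{0.17\chi}{1-0.114\chi}.\tag{9}$$

### 4.2 From order 1/2 to order 3/4

Put $\alpha=\delta^{1/4}$ and $\omega=(\delta/\bar\delta)^{1/4}\in[0.308,0.74]$. Choose parameters from the following table, and put
$$\ell=1+(1-\kappa)\eta,\qquad Y_0=\frac{1+\omega^2}{\omega^4},\qquad\Psi(\omega)=\frac3{C(1+\omega)Y_0^\kappa}.$$

| range of $\omega$ | $\chi\le$ | $\eta$ | $\kappa$ | $C$ | $\ell\le$ | $\Psi\ge$ (left, right endpoint) |
|---|---|---|---|---|---|---|
| $[0.308,0.37]$ | 0.336 | 0.060 | 1/12 | 1.453 | 1.055 | 1.057, 1.070 |
| $[0.37,0.50]$ | 0.415 | 0.075 | 1/12 | 1.453 | 1.069 | 1.070, 1.072 |
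| $[0.50,0.57]$ | 0.453 | 0.082 | 1/8 | 1.282 | 1.072 | 1.0727, 1.086 |
| $[0.57,0.74]$ | 0.523 | 0.095 | 1/8 | 1.282 | 1.084 | 1.086, 1.095 |

In each row, (9) holds. Since $\ln\Psi$ is concave in $\ln\omega$, we also have $\ell\le\Psi(\omega)$ throughout each row.

Let $B_p(v,c)=\int_c^v(v-t)t^{-p}dt$, so that $I_p=\mathbb EB_p(u,u_*)$.

**Lemma 10.** For $c\in\{\delta,\bar\delta\}$ and all $v>0$,
$$B_{5/4}\le\frac{2\alpha}{(1+\omega)\ell}\Big[(1-\kappa)B_{3/2}+\kappa\,\frac{4B_0}{\alpha^6Y_0}\Big].$$

*Proof.* Put $z=(v/c)^{1/4}$, $Y=(1+z^2)^2$ and $r=1+2z^2/(1+z)^2$. Integration gives
$$B_{5/4}=\tfrac23c^{1/4}\,r\,B_{3/2},\qquad B_0=\tfrac14c^{3/2}\,Y\,B_{3/2}.$$

*The case $c=\delta$.* The claim is
$$r\le\frac{3}{(1+\omega)\ell}\Big(1-\kappa+\kappa\frac Y{Y_0}\Big).$$
By AM–GM and $\ell\le\Psi$, it suffices to show $r\le CY^\kappa$.

The derivative of $rY^{-\kappa}$ has the sign of $11-3z+7z^2-3z^3$ when $\kappa=1/12$, and of $7-3z+3z^2-3z^3$ when $\kappa=1/8$. Each cubic has exactly one positive root, namely $2.5153\ldots$ and $1.4355\ldots$. The corresponding maxima are $1.4522\ldots$ and $1.2813\ldots$, both less than the chosen $C$.

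*The case $c=\bar\delta$.* The claim is $r\le A+BY$, where
$$A=\frac{3(1-\kappa)\omega}{\ell(1+\omega)},\qquad B=\frac{3\kappa}{\ell\,\omega(1+\omega)(1+\omega^2)}.$$
We may increase $\ell$ to $1.069$ when $\kappa=1/12$, and to $1.084$ when $\kappa=1/8$.

The function $r$ is concave in $z^2$, since its derivative in that variable is $2/(1+z)^3$. Its tangents at $z=3/7$ and $z=1/2$ give $r\le A_0+2A_1\sqrt Y$ with, respectively,
$$(A_0,A_1)=(0.368,\,0.343)\qquad\text{and}\qquad(A_0,A_1)=(13/27,\,8/27).$$
Use the first for $\kappa=1/12$ and the second for $\kappa=1/8$. It suffices to show $(A-A_0)B\ge A_1^2$.

After multiplication by $\omega(1+\omega)^2(1+\omega^2)$, the left side is linear in $\omega$ and the right side is convex. So only the endpoints need checking:

* For $\kappa=1/12$ and $\omega=0.308,\,0.5$, we have $(A-A_0)B>0.12>A_1^2$.
* For $\kappa=1/8$ and $\omega=0.5,\,0.74$, we have $(A-A_0)B>0.09>A_1^2$. $\square$

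Direct integration gives
$$J_{5/4}=\frac{2\alpha}{1+\omega}J_{3/2},\qquad2J_0=\alpha^6Y_0J_{3/2}.$$
Take expectations in Lemma 10 and use (4) and (9):
$$I_{5/4}<\frac{2\alpha}{(1+\omega)\ell}\big[(1-\kappa)(1+\eta)+\kappa\big]J_{3/2}=J_{5/4}.$$
This proves Theorem 1 in the intermediate range. We also record that
$$I_{3/2}\le1.095\,J_{3/2}\qquad\text{at }\rho=\rho_0.\tag{10}$$

## 5. High noise: $\rho\le\rho_0$

We propagate (10) along the noise semigroup and show that its loss eventually disappears. Semigroup continuation was used for the symmetric problems in [4,5,8,10].

Put $\xi=\rho^2\le0.3$, $U=2u$ and $d_q=\frac12\big((1+\rho)^q+(1-\rho)^q\big)$. Note that $e_k\in[0.45,1]$. Rescale by $\hat I_p=2^{2-p}I_p$ and $\hat J_p=2^{2-p}J_p$. Then
$$d_q-\mathbb EU^q=q(1-q)(\hat I_{2-q}-\hat J_{2-q}),\qquad\hat I_0=\xi S_2/2,\qquad\hat J_p=\xi S_1\mu_p,$$
where
$$\mu_p=\frac1{2\rho}\int_{-\rho}^\rho(1+t)^{-p}dt=\sum_{j\ge0}\frac{(p)_{2j}}{(2j+1)!}\xi^j$$
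and $(p)_j$ is the rising factorial. For $0<p<2$ the coefficients decrease. Bounding the tails by geometric series gives
$$\mu_{5/4}\ge1+0.468\xi+0.323\xi^2,\qquad\mu_{7/4}\le1+0.803\xi+0.715\xi^2+1.022\xi^3,$$
$$1+0.625\xi+0.492\xi^2+0.418\xi^3\le\mu_{3/2}\le1+0.625\xi+0.704\xi^2 .$$
Hence, for $\xi\le0.3$,
$$1.4\,\mu_{3/2}-\mu_{7/4}\ge0.4,\qquad\mu_{5/4}-\tfrac{25}{36}\mu_{3/2}\ge0.3,\qquad\mu_{3/2}\le1.251.\tag{11}$$

For our fixed $f$, define the smooth function
$$y(\xi)=\frac{\mathbb E\sqrt U-d_{1/2}}{\xi W}.$$
Thus
$$\hat I_{3/2}=\xi(S_1\mu_{3/2}-4Wy).\tag{12}$$

**Lemma 11.** Whenever $-0.04\le y\le0$, we have $\xi y'\le y-0.0725+0.2625\,\xi$.

*Proof.* Let $L$ multiply Fourier level $k$ by $k$, and put $\mathcal E=-\mathbb E[U^{-1/2}LU]$. Since $\rho\,\partial_\rho U=LU$,
$$\rho\,\partial_\rho\mathbb E\sqrt U=-\mathcal E/2.$$
Let $c_i\pm z_i$, with $z_i\ge0$, be the values of $U$ on an edge in direction $i$. Then
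$$\mathcal E=\sum_i\mathbb E\Big[2\big((c_i+z_i)^{1/4}-(c_i-z_i)^{1/4}\big)^2+\sqrt{c_i}\,R(z_i/c_i)\Big],$$
where
$$R(t)=\tfrac t2\big((1-t)^{-1/2}-(1+t)^{-1/2}\big)-2\big((1+t)^{1/4}-(1-t)^{1/4}\big)^2 .$$
This is the Stroock–Varopoulos inequality with its remainder retained.

The function $R$ is even, with $R(0)=0$. For $j\ge1$, its coefficient of $t^{2j}$ is
$$\frac{j+1}j\cdot\frac{(1/2)_{2j-1}}{(2j-1)!}-\frac{(3/4)_{j-1}}{j!}.$$
The two terms agree at $j=1$. From $j$ to $j+1$, their ratio is multiplied by $\frac{(2j+1/2)(j+2)}{(2j+1)(j+1)}>1$. So $R$ has nonnegative coefficients and starts at $t^4$.

*The remainder term.* Keep the remainder only for a coordinate with Fourier coefficient $\theta$. Let $u_0\le u_1$ be the two noisy sections, and put $\zeta=u_1-u_0$. Then $z=\rho\zeta$, $c=u_0+u_1\le2-\zeta$ and $\mathbb E\zeta=\theta$. In particular $c\zeta\le1$.

Since $\mathbb E\sqrt c\le1$ and $R(0)=0$, Jensen's inequality gives
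$$\mathbb E[\sqrt c\,R(z/c)]\ge R\big(\mathbb E[z/\sqrt c]\big)\ge R(\rho\,\mathbb E\zeta^{3/2})\ge R(\rho\theta^{3/2}).$$
Apply (1) to each term of the series:
$$R(\rho)-R(\rho\theta^{3/2})\le\tfrac32\rho R'(\rho)W\le1.05\,\xi^2W.$$
For the last step, $R'(\rho)/\rho^3$ is increasing and $R'(\sqrt{0.3})<0.1147$.

A dictator has energy $\mathcal E_*=8(d_{1/2}-d_{1/4}^2)+R(\rho)$. Put $\Delta=d_{1/4}-\mathbb EU^{1/4}$. The Poincaré inequality for $U^{1/4}$ now gives
$$\mathcal E-\mathcal E_*\ge8\big[\xi Wy+\Delta(2d_{1/4}-\Delta)\big]-1.05\,\xi^2W.\tag{13}$$

*A lower bound for $\Delta$.* By AM–GM, $t^{-7/4}\ge1.4\,t^{-3/2}-1.2^7/6$. With (11) and (12), this yields
$$\Delta=\tfrac3{16}(\hat I_{7/4}-\hat J_{7/4})\ge\tfrac3{16}\xi\sum_{k\ge2}W_k\big(0.4e_k-0.2986e_k^2-5.6y\big)\ge\xi W(0.019-1.05y)=:\Delta_0 .$$
We have $0\le\Delta_0<0.019$, $\Delta\le d_{1/4}$ and $d_{1/4}\ge0.967$. Hence $\Delta(2d_{1/4}-\Delta)\ge1.91\Delta_0$. Since $y\le0$, (13) gives
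$$\mathcal E-\mathcal E_*\ge\xi W(0.29-8y-1.05\xi).$$
The lemma follows from the identity $2\xi W(y+\xi y')=-(\mathcal E-\mathcal E_*)/2$. $\square$

### A lower barrier

Put $\xi_0=\rho_0^2=0.2944$ and
$$y_*(\xi)=0.045-0.45\xi+0.65\xi^2.$$
This function decreases on $[0,\xi_0]$ and vanishes at a point $\xi_1\in(1/9,1/8)$. Also $-0.0312<y_*(\xi_0)<-0.031$. By a discriminant check,
$$\xi y_*'-y_*=0.65\xi^2-0.045>-0.0725+0.2625\xi\qquad\text{for all }\xi.$$
By (10)–(12) and $S_1\le W$,
$$y(\xi_0)\ge-0.095\cdot1.251/4>y_*(\xi_0).$$

Suppose $y=y_*$ somewhere in $[\xi_1,\xi_0]$, and take the largest such point. There $(y-y_*)'\ge0$, while Lemma 11 gives $(y-y_*)'<0$. This contradiction shows that $y>y_*$ on $[\xi_1,\xi_0]$.

On $(0,\xi_1]$, Lemma 11 gives $y'<0$ at any zero of $y$. The same argument therefore shows that $y>0$ there. Thus
$$y>0\ \text{ for }\xi\le1/9,\qquad y>-0.0312\ \text{ for }\xi\le\xi_0.\tag{14}$$

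**Proof of Theorem 2.** The first part of (14) is strict inequality in (A$_{1/2}$) for $\rho\le1/3$. Lemma 3 gives all $q\in[1/2,2]$. $\square$

**End of the proof of Theorem 1.** By AM–GM, $t^{-5/4}\le\frac{25}{36}t^{-3/2}+1.2^5/6$. For $\rho\le\rho_0$, equations (11), (12) and (14) give
$$\hat J_{5/4}-\hat I_{5/4}\ge\xi\sum_{k\ge2}W_k\big(0.3e_k-0.2074e_k^2-0.0869\big).$$
The quadratic is concave and positive at both $0.45$ and $1$, so the sum is positive. Together with Sections 3 and 4, this proves $I_{5/4}<J_{5/4}$ for every $\rho\in(0,1)$. Lemma 3 completes the proof. $\square$

## References

1. L. Yu, *Local optimality of dictator functions with applications to Courtade–Kumar and Li–Médard conjectures*, arXiv:2410.10147.
2. L. Yu, *On the Φ-stability and related conjectures*, Probab. Theory Related Fields 186 (2023), 1045–1080.
3. L. Yu, *Noise stability on the hypercube: order 7/8*, arXiv:2611.00868.
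4. J. Chen, S. Watanabe, L. Yu, *Symmetric noise stability on the hypercube: order 1/2*, arXiv:2612.13118.
5. A. Javanmard, V. Mirrokni, D. P. Woodruff, *A proof of the symmetric q-stability conjecture for Boolean functions on [1/2,9]*, arXiv:2612.11578.
6. V. K. Ky, T. Tran, *Dictators are most informative*, arXiv:2609.24184.
7. Z. Chen, A. Gohari, A. Javanmard, H. Lin, V. Mirrokni, C. Nair, D. P. Woodruff, *A proof of the most informative Boolean function conjecture*, arXiv:2609.24931.
8. H. Mahdavifar, A. Beirami, *The most informative bit and beyond*, arXiv:2609.26444.
9. D. Kramer, M. Saglam, *On the most informative Boolean function under noise*, arXiv:2611.05430.
10. OpenAI, *Sharp binary-information contraction on the discrete cube* and *Hellinger contraction with arbitrary Boolean output bias*, preprints, September 2026, github.com/openai/math.
11. T. A. Courtade, G. R. Kumar, *Which Boolean functions maximize mutual information on noisy inputs?*, IEEE Trans. Inf. Theory 60 (2014), 4515–4525.
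12. J. Li, M. Médard, *Boolean functions: noise stability, non-interactive correlation distillation, and mutual information*, IEEE Trans. Inf. Theory 67 (2021), 778–789.
13. L. P. Barnes, A. Özgür, *The Courtade–Kumar most informative Boolean function conjecture and a symmetrized Li–Médard conjecture are equivalent*, Proc. ISIT 2020, 2205–2209.
14. J. Kahn, J. Park, *An isoperimetric inequality for the Hamming cube and some consequences*, Proc. Amer. Math. Soc. 148 (2020), 4213–4224.
15. Y. Peres, *Noise stability of weighted majority*, arXiv:math/0412377.
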